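# Probing heavy ion collisions using optimal quark and gluon jet classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quark and gluon jets are separate probes of the quark-gluon plasma only as far as they can be told apart. Simulations have shown that particular classifiers do worse in heavy ion collisions than in proton collisions. We calculate the performance of the best possible classifier for an angular-ordered shower with flavor-changing splittings to all orders and an arbitrary pattern of independent soft medium emissions. The optimal area under the ROC curve is $\frac12\,\mathrm{erfc}\sqrt{2H}$, up to a factor between $e^{-O(\alpha_sL)}$ and $\frac54e^{O(\alpha_sL)}$. Here $H$ is an explicit integral over the Lund plane and $L$ is the logarithmic size of that plane. The bounds are uniform in the medium. They quantify the loss caused by flavor-blind soft radiation and show when medium radiation improves the discrimination instead. For classifiers restricted to the primary Lund plane, we show that the error falls only as $1/L$, and we obtain its coefficient in vacuum and in the medium.

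## 1. Introduction

Jet substructure resolves how jets are quenched, and the different color charges of quarks and gluons provide two probes of the same medium. Chien [1], reporting work with Kunnawalkam Elayavalli [2], classified JEWEL jets using a multivariate analysis, jet images and telescoping deconstruction. The discrimination was worse in $AA$ than in $pp$ collisions, and the loss was attributed to soft radiation. Du, Pablos and Tywoniuk [3] saw the same trend in the hybrid model and called for a more general theoretical understanding. These findings concern particular networks and generators. They leave open how large the loss must be, and whether it has to occur at all.

The analytic results known to us are for the vacuum. When the leading parton keeps its flavor, counting primary emissions is optimal in the eikonal limit [4], and weighted counts are optimal beyond it [5]. With $n$ resolved eikonal emissions, the area under the receiver-operating-characteristic (ROC) curve is at least $\frac12(4/9)^n$ [6]. The closest work is that of Dreyer, Soyez and Takacs [7]. They constructed the likelihood ratio with flavor changes, both for the primary Lund plane and for the complete clustering tree, and evaluated its performance by simulation.

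In this paper we add a medium to that shower and derive the performance analytically. Theorem 1 bounds the optimal ROC area from both sides at finite jet energy. Theorem 2 gives the asymptotic error in the primary Lund plane and shows that the complete tree is exponentially more powerful. Both are proved for the model defined below.

## 2. Quark and gluon jet branching and modification

Consider a jet of transverse momentum $p_T$ and radius $R$, with shower cutoff $k_0$. The medium modifies emissions softer than a scale $\omega_*\ge k_0/R$, while harder splittings are vacuum-like, in the spirit of Ref. [8]. Define

$$t=\ln\frac R\theta,\qquad L=\ln\frac{p_TR}{2k_0},\qquad \ell=\ln\frac{p_T}{2\omega_*}\in(0,L].$$

The shower runs from $t=0$ to $t=L$. A *line* is a chain of successive harder branches. We neglect recoil, so each line keeps its energy $E$. The primary line has $E=p_T$. Lines evolve independently and radiate in two ways.

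**Hard splittings.** A line of flavor $f$ emits a fraction $z<1/2$, with $zE>\omega_*$ and $k_t=zE\theta>k_0$, and continues with flavor $f'$. The rate is $(2\alpha_s(k_t)/\pi)\,p_{ff'}(z)\,dz\,dt$, where

$$p_{qq}=C_F\frac{1+(1-z)^2}{2z},\qquad p_{qg}=C_F\frac{1+z^2}{2(1-z)},$$

$$p_{gg}=C_A\frac{(1-z+z^2)^2}{z(1-z)},\qquad p_{gq}=\frac{n_f}{2}\left[z^2+(1-z)^2\right].$$

Here $C_F=4/3$, $C_A=3$ and $n_f\le5$. The softer branch starts a line of energy $zE$. It is a gluon if $f'=f$ and a quark otherwise. The coupling is non-increasing in $k_t$, and $\bar\alpha=2\alpha_s(k_0)/\pi$.

**Soft prongs.** Every line also emits soft prongs, without changing flavor, as a Poisson process of intensity

$$\left[C_f\,a(t,x)+b(t,x)\right]dx\,dt,\qquad C_q=C_F,\quad C_g=C_A .$$

The label $x$ is everything recorded about the prong. The functions $a,b\ge0$ are integrable and otherwise arbitrary. The first describes radiation that follows the color charge, including medium-induced gluons and recoils, and it may vanish in vetoed regions. The second describes flavor-blind activity. In $pp$ collisions $b=0$ and $a_{pp}\,dx=(2\alpha_s/\pi)\,d\omega/\omega$ for $k_0/\theta<\omega<\omega_*$.

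We write $w_{ff'}(t,x)$ for both kinds of rate, with $x=z$ for a hard splitting. On $0<z\le1/2$,

$$\tfrac56\le zp_{qq}\le\tfrac43,\qquad \tfrac94\le zp_{gg}\le\tfrac{27}8,\qquad zp_{gq}\le\tfrac58,\qquad zp_{qg}\le\tfrac56 .$$

Indeed, $zp_{gg}$ is convex and at least $3(1-z+z^2)$, and the other three functions are monotone. It follows that

$$w_{qg},\,w_{gq}\le w_{qq}\le w_{gg}\le\tfrac{81}{20}w_{qq},\qquad 0.11\le z\left(\sqrt{p_{gg}}-\sqrt{p_{qq}}\right)^2\le0.86. \tag{1}$$

Two integrals along the primary line control the classification:

$$H(t)=\frac12\int_0^t\!dt'\!\int\! dx\left(\sqrt{w_{gg}}-\sqrt{w_{qq}}\right)^2,\qquad G(t)=\int_0^t\!dt'\!\int\! dx\,(w_{qg}+w_{gq}).$$

We abbreviate $H=H(L)$ and $G=G(L)$. The flavor-changing kernels integrate to $C_F(\ln2-5/16)$ and $n_f/6$, the rates of winner-take-all flavor evolution [9]. Hence $G\le1.35\,\bar\alpha L$.

The medium enters $H$ through a purity $\varphi$. Since $2a+b\le\sqrt{(C_Aa+b)(C_Fa+b)}\le13a/6+b$,

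$$\frac{25}{26}\,\frac{a\varphi}{3}\le\left(\sqrt{C_Aa+b}-\sqrt{C_Fa+b}\right)^2\le\frac{a\varphi}{3},\qquad \varphi=\frac{a}{a+12b/25}. \tag{2}$$

## 3. Quark and gluon jet classification using the complete tree

Let $P_q(X)$ and $P_g(X)$ be the densities of the tree $X$, with all kinematics recorded and all flavors hidden. Let $\epsilon_q$ and $\epsilon_g$ be the efficiencies of a quark selection. By the Neyman-Pearson lemma, the smallest possible weighted error $\lambda(1-\epsilon_q)+\mu\epsilon_g$ is

$$O(\lambda,\mu)=\int\min(\lambda P_q,\mu P_g).$$

The smallest area under the curve of $\epsilon_g$ versus $\epsilon_q$ is the probability that the likelihood ratio ranks a quark jet and a gluon jet in the wrong order, with ties counted as one half:

$$A=\frac12\iint\min\left[P_q(X)P_g(X'),\,P_g(X)P_q(X')\right]. \tag{3}$$

Perfect classification has $A=0$. No classifier built from the tree can go below $A$, whether it uses images, telescoping subjets or any other representation.

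**Theorem 1.** *For every $a$ and $b$, and for $\bar\alpha L\le1$,*

$$e^{-G}\;\le\;\frac{A}{\frac12\,\mathrm{erfc}\sqrt{2H}}\;\le\;\frac54\,e^{2S}, \tag{4}$$

*where*

$$S=\bar\alpha L\int_0^{1/2}\!dz\left[\sqrt{p_{qg}p_{gq}}+\frac{\sqrt{p_{qq}p_{gq}}+\sqrt{p_{qg}p_{gg}}}{\mathrm{erfc}\sqrt{d(z)}}\right],\qquad d(z)=0.43\,\bar\alpha L\ln\frac1z .$$

*Both $G$ and $S$ are $O(\bar\alpha L)$ and independent of $a$ and $b$. They vanish if flavor changes are switched off. The lower bound holds for any $\bar\alpha L$.*

The integral in $S$ converges because its integrand is $O(z^{-0.93}\sqrt{\ln(1/z)})$.

We first treat Poisson processes. A Fourier representation of the ROC area, and an error-function approximation to it, are known in imaging science [10]. The following lemma turns that approximation into bounds.

**Lemma 1.** *Let $Q,Q'$ be the densities of Poisson processes with integrable intensities $\nu,\nu'$. Suppose $v=\ln(\nu'/\nu)$ obeys $|v|\le\ln(81/20)$, and put $h=\frac12\int(\sqrt{\nu'}-\sqrt\nu)^2$. Then*

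$$\int\min(\lambda Q,\mu Q')\le\tfrac54\sqrt{\lambda\mu}\;\mathrm{erfc}\sqrt h .$$

*If $v$ is symmetrically distributed under the measure $\sqrt{\nu\nu'}$, then also $\int\min(Q,Q')\ge\mathrm{erfc}\sqrt h$.*

*Proof.* We may assume $h>0$. Let $\langle\cdot\rangle$ be the average over real $k$ with density $1/[2\pi(k^2+\frac14)]$. Two standard integrals are

$$\langle e^{iky}\rangle=e^{-|y|/2},\qquad \langle e^{-h(1+4k^2)}\rangle=\mathrm{erfc}\sqrt h. \tag{5}$$

Write $\min(\lambda Q,\mu Q')=\sqrt{\lambda\mu QQ'}\,e^{-|Y|/2}$ with $Y=\ln(\mu Q'/\lambda Q)$. The density $\sqrt{QQ'}$ is $e^{-h}$ times that of a Poisson process of intensity $\sqrt{\nu\nu'}$. In that process $Y$ is a constant plus the sum of $v$ over the points. Its characteristic function has modulus

$$\exp\left[-\int\!\sqrt{\nu\nu'}\,(1-\cos kv)\right]=e^{-h\bar c(k)},\qquad c_v(k)=\frac{1-\cos kv}{2\sinh^2(v/4)},$$

where $\bar c$ is the average of $c_v$ with the normalized weight $(\sqrt{\nu'}-\sqrt\nu)^2/2h$. Therefore

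$$\int\min(\lambda Q,\mu Q')\le\sqrt{\lambda\mu}\,\big\langle e^{-h(1+\bar c)}\big\rangle .$$

In the symmetric case with $\lambda=\mu=1$, the characteristic function is positive and this is an equality. Then $c_v\le4k^2$ and Eq. (5) give the lower bound.

For the upper bound, Jensen's inequality reduces the problem to $F_v(h)=\langle e^{-h(1+c_v)}\rangle$ at a single $v>0$. By Eq. (5), the angle $\vartheta=kv$ modulo $2\pi$ has Fourier coefficients $e^{-|n|v/2}$. Its density is therefore $\sinh(v/2)/[2\pi(\cosh(v/2)-\cos\vartheta)]$. Also $1+c_v=(\cosh(v/2)-\cos\vartheta)/(2\sinh^2(v/4))$, so differentiation cancels the denominator:

$$-F_v'(h)=\coth(v/4)\,e^{-h}\,e^{-y}I_0(y),\qquad y=\frac{h}{2\sinh^2(v/4)} .$$

The modified Bessel function obeys $\sqrt y\,e^{-y}I_0(y)\le0.4689$ for all $y\ge0$ [11]. Hence

$$-F_v'(h)\le0.4689\sqrt{2\pi}\,\cosh(v/4)\,\frac{e^{-h}}{\sqrt{\pi h}}\le\frac54\,\frac{e^{-h}}{\sqrt{\pi h}},$$

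where we used $\cosh(v/4)\le1.062$. Integrating from $h$ to infinity completes the proof. ∎

Equation (5) shows that $\mathrm{erfc}\sqrt h$ is a mixture of exponentials with rates at least one. In particular it is log-convex, and for $d\ge0$,

$$\mathrm{erfc}\sqrt h\;\mathrm{erfc}\sqrt d\le\mathrm{erfc}\sqrt{h+d}\le e^{-d}\,\mathrm{erfc}\sqrt h. \tag{6}$$

*Proof of Theorem 1.* Let $Q_f$ be the Poisson density with intensity $w_{ff}$ on the primary line. For the lower bound, keep in Eq. (3) only the histories in which neither primary line changes flavor. All hard side branches are then gluons under both hypotheses. Their densities factor out of the minimum and integrate to one, leaving

$$A\ge\tfrac12e^{-G}\int\min(Q_q\otimes Q_g,\;Q_g\otimes Q_q).$$

These are Poisson processes on two copies of phase space, with $h=2H$ and symmetric $v$. Lemma 1 gives the claim.

For the upper bound we expand in paths through the tree, as in union bounds for parity-check codes [12]. Suppose the first emission is a hard splitting. Let $q_i,g_i$ be the quark and gluon likelihoods of the harder ($i=1$) and softer ($i=2$) subtrees. With Sudakov factors $\Delta_f$, the recursion of Ref. [7] reads

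$$P_q=\Delta_q\,(w_{qq}q_1g_2+w_{qg}g_1q_2),\qquad P_g=\Delta_g\,(w_{gg}g_1g_2+w_{gq}q_1q_2).$$

The minimum is subadditive in each argument. With $\lambda'=\lambda\Delta_q$ and $\mu'=\mu\Delta_g$,

$$\begin{aligned}\min(\lambda P_q,\mu P_g)\le{}& g_2\min(\lambda'w_{qq}q_1,\mu'w_{gg}g_1)+q_2\min(\lambda'w_{qg}g_1,\mu'w_{gq}q_1)\\ &+q_1\min(\lambda'w_{qq}g_2,\mu'w_{gq}q_2)+g_1\min(\lambda'w_{qg}q_2,\mu'w_{gg}g_2).\end{aligned} \tag{7}$$

For a soft prong only the first term occurs, with $g_2=1$. In every term one subtree factors out and integrates to one. The other carries opposite flavors in the two arguments, so Eq. (7) can be applied to it again. The tree is almost surely finite, and the iteration yields a sum over paths from $t=0$ to $t=L$.

Call the last three kinds of vertex *exceptional*. The last two are *turns*, at which the path enters the softer branch. Let $\gamma$ list the kinds and kinematics of the exceptional vertices on a path. Let $r_\gamma,r'_\gamma$ be the products of their rates in the two arguments.

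Dropping the flavor-changing parts of the Sudakov factors only increases the bound. At fixed $\gamma$, the remaining emissions then form Poisson processes $Q_\gamma,Q'_\gamma$. At each $t$ their intensities are $w_{qq}$ and $w_{gg}$ in one order or the other, evaluated on the line that the path occupies. Thus

$$O(\lambda,\mu)\le\int d\gamma\int\min(\lambda r_\gamma Q_\gamma,\;\mu r'_\gamma Q'_\gamma).$$

Apply this to $X$ and then to $X'$ in Eq. (3). If $H_\gamma$ is the value of $h$ for the pair $Q_\gamma,Q'_\gamma$, Lemma 1 gives

$$A\le\frac58\int d\gamma_1d\gamma_2\,\sqrt{r_{\gamma_1}r'_{\gamma_1}r_{\gamma_2}r'_{\gamma_2}}\;\mathrm{erfc}\sqrt{H_{\gamma_1}+H_{\gamma_2}} .$$

Lowering the energy of a line from $p_T$ to $E$ leaves its soft prongs unchanged and does not lower the coupling at fixed $z$. It removes an interval of $\ln z$ of length at most $\ln(p_T/E)$. By Eq. (1),

$$H_\gamma\ge H-\sum_{\rm turns}d(z_i).$$

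By Eq. (6), we may therefore replace the error function by $\mathrm{erfc}\sqrt{2H}$, at the cost of a factor $1/\mathrm{erfc}\sqrt{d(z_i)}$ for each turn. The integral over $n$ ordered exceptional vertices is then at most $S^n/n!$. Each of the two paths contributes $e^S$. ∎

We can now compare collision systems. Define the number of informative emissions lost to the medium, per unit Casimir, as

$$\Delta N=\int dt\,dx\,(a_{pp}-a\varphi).$$

Equation (2) gives $2(H_{pp}-H_{AA})\ge\Delta N/3$. For $\Delta N\ge0$, Eqs. (4) and (6) imply

$$\frac{A_{AA}}{A_{pp}}\ge\frac45\exp\left(\frac{\Delta N}{3}-G-2S\right). \tag{8}$$

This is the degradation of Refs. [1,2], now quantified for the optimal classifier. For example, suppose the coupling is fixed and the background hides all prongs below $\omega_*$. Then $\Delta N/3=(\bar\alpha/6)\ln^2(\omega_*R/k_0)$, which does not decrease with $p_T$.

Additional soft radiation does not always have this effect. If $H_{AA}>H_{pp}$, the same argument gives

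$$\frac{A_{AA}}{A_{pp}}\le\frac54\exp\left[-2(H_{AA}-H_{pp})+G+2S\right].$$

In a region where the medium raises $a$ from $a_{pp}$ to $a_{pp}+\delta a$, the contribution to $\Delta N$ is positive exactly when

$$b>\frac{25}{12}\,\delta a\left(1+\frac{\delta a}{a_{pp}}\right).$$

## 4. Quark and gluon jet classification using the primary Lund plane

We now discard the internal structure of the hard side branches and keep the emissions $(t_i,x_i)$ of the primary line. Call the optimal weighted error $O^{\rm prim}$.

Let $Q_f^t$ be the Poisson density with intensity $w_{ff}$ on $[0,t]$, and define

$$\Omega_t(\lambda,\mu)=\int\min(\lambda Q_q^t,\mu Q_g^t)\le\sqrt{\lambda\mu}\,e^{-H(t)},$$

$$J=\int_0^L\!dt\!\int\!dx\left[\Omega_t(\lambda w_{qq},\mu w_{gq})+\Omega_t(\lambda w_{qg},\mu w_{gg})\right].$$

Here $\Omega_L$ is the error without flavor changes. The term $J$ accounts for splittings after which the two hypotheses have the same flavor. Put $\eta_q=w_{gq}/w_{qq}$ and $\eta_g=w_{qg}/w_{gg}$, which vanish for soft prongs, and let

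$$\Sigma(t)=\int_0^t\!dt'\!\int\!dx\;w_{gg}\left(\eta_q^{1/4}+\eta_g^{1/4}\right).$$

**Lemma 2.** *If $\Sigma(t)\le\delta H(t)$ for all $t$, then for $0<\lambda,\mu\le1$,*

$$0\le\Omega_L+J-O^{\rm prim}\le12\delta^2+3\delta\,e^{-H/4}.$$

*Proof.* We first derive an exact formula. Start a row vector $D$ at $(\lambda,-\mu)$. Multiply it by the diagonal matrix of Sudakov factors between emissions, and by the matrix $w$ at each emission. At $t=L$ the sum $D_q+D_g$ is the weighted difference of the two likelihoods, so

$$2\,O^{\rm prim}=\lambda+\mu-\int|D_q+D_g| .$$

Start a second pair $(U_q,U_g)$ at $(\lambda,\mu)$, with the same Sudakov factors and the update

$$U_q\to(U_qw_{qq}-U_gw_{gq})_+,\qquad U_g\to(U_gw_{gg}-U_qw_{qg})_+ .$$

While $D$ has signs $(+,-)$, it equals $(U_q,-U_g)$. It cannot pass to $(-,+)$, since $w_{qq}w_{gg}\ge w_{qg}w_{gq}$. Once its components share a sign they keep it, and one of the $U_f$ stays zero.

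Now follow $\int(|D_q|+|D_g|)$ in $t$. Emissions restore what the Sudakov factors remove, except for cancellations between terms of opposite sign. Using $|y-y'|=y+y'-2\min(y,y')$ for these cancellations, and once more at $t=L$, gives

$$O^{\rm prim}=\int\min(U_q,U_g)\Big|_{L}+\int_0^L\!dt\!\int\!dx\!\int\left[\min(U_qw_{qq},U_gw_{gq})+\min(U_qw_{qg},U_gw_{gg})\right]. \tag{9}$$

The unlabeled integrals run over the preceding emissions. Since $U_q\le V_q\equiv\lambda Q_q^t$ and $U_g\le V_g\equiv\mu Q_g^t$, we obtain $O^{\rm prim}\le\Omega_L+J$.

For the other direction, let $\rho_i=V_g/V_q$ just before emission $i$. That emission lowers $U_q/V_q$ by at most $\min(1,\rho_i\eta_q)$, and $U_g/V_g$ by at most $\min(1,\eta_g/\rho_i)$. The Sudakov factors lower either ratio by at most $G(t)$ in total. Thus $U_f\ge(1-\xi)V_f$, with

$$\xi=G(t)+\sum_{t_i<t}\left[(\rho_i\eta_{q,i})^{1/4}+(\eta_{g,i}/\rho_i)^{1/4}\right].$$

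Replacing $U$ by $V$ changes each $\min(U_qw,U_gw')$ by at most $\xi\sqrt{V_qV_g\,ww'}$.

To estimate $\int\xi\sqrt{V_qV_g}$, single out the emission in the sum, at $(t',x)$. Later emissions integrate to $e^{-H(t)+H(t')}$. The emission itself contributes $\sqrt{w_{qq}w_{gg}}\,\eta_f^{1/4}$. Earlier ones give $\int V_q^{1/4}V_g^{3/4}$ or $\int V_q^{3/4}V_g^{1/4}$, each at most $e^{-H(t')/2}$ by Cauchy-Schwarz. Since $G(t)\le\Sigma(t)$ by Eq. (1),

$$\int\xi\sqrt{V_qV_g}\le2\,\Sigma(t)\,e^{-H(t)/2}\le3\delta\,e^{-H(t)/4}.$$

At $t=L$ this bounds the change in the first term of Eq. (9). For the second term, Eq. (1) gives $\int dx\,(\sqrt{w_{qq}w_{gq}}+\sqrt{w_{qg}w_{gg}})\le d\Sigma/dt$. Integration by parts gives $\int e^{-H(t)/4}d\Sigma\le4\delta$. The change is therefore at most $12\delta^2$. ∎

For the high-energy limit we take a fixed coupling. The number of informative emissions up to $t$, per unit Casimir, is

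$$N(t)=\int_0^t dt'\left[\bar\alpha\min(\ell,L-t')+\int dx\,a\varphi\right].$$

**Theorem 2.** *Let $L\to\infty$ with $\bar\alpha L^2\to\infty$ and $\ell/L$ bounded away from zero. Suppose there are constants $m\ge0$ and $\kappa>0$ such that, for every $s>0$ and $t=s/(\bar\alpha L)$,*

$$N(t)\to m+\kappa s,\qquad \int_0^t\!dt'\!\int\!dx\;a\varphi(1-\varphi)\to0. \tag{10}$$

*Then for fixed $0<\lambda,\mu\le1$,*

$$O^{\rm prim}(\lambda,\mu)=\Omega_L(\lambda,\mu)+\frac{K_m(\lambda,\mu)}{\kappa L}+o(1/L). \tag{11}$$

*The coefficient is finite, positive and independent of the coupling:*

$$K_m=\int_m^\infty\!du\int_0^{1/2}\!dz\left[\Pi_u(\lambda p_{qq},\mu p_{gq})+\Pi_u(\lambda p_{qg},\mu p_{gg})\right],$$

$$\Pi_u(\lambda,\mu)=\sum_{n\ge0}\frac{u^n}{n!}\min\left(\lambda C_F^ne^{-C_Fu},\;\mu C_A^ne^{-C_Au}\right).$$

The second condition in Eq. (10) says that soft regions are either clean or hidden, apart from a thin boundary. The parameter $\kappa$ measures the usable width of the Lund plane at wide angles. The parameter $m$ counts additional clean emissions at the widest angles. In $pp$ collisions $m=0$ and $\kappa=1$.

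*Proof.* Equation (1) and $\min(\ell,L-t)\ge\ell(1-t/L)$ give $H(t)\ge c\,\bar\alpha Lt$ for a constant $c>0$. Since $p_{gg}\eta_f^{1/4}=O(z^{-3/4})$, we have $\Sigma(t)=O(\bar\alpha t)$. Lemma 2 therefore applies with $\delta=O(1/L)$ and $H\to\infty$. It remains to show that $LJ\to K_m/\kappa$.

Changing variables to $s=\bar\alpha Lt$,

$$LJ=\int_0^{\bar\alpha L^2}\!ds\int_{\rm hard}\!dz\left[\Omega_t(\lambda p_{qq},\mu p_{gq})+\Omega_t(\lambda p_{qg},\mu p_{gg})\right].$$

The integrand is dominated by the integrable function $e^{-cs}(\sqrt{p_{qq}p_{gq}}+\sqrt{p_{qg}p_{gg}})$. Every fixed $(s,z)$ eventually lies in the hard region. So it suffices to prove $\Omega_t\to\Pi_{m+\kappa s}$.

A change of Poisson intensity from $\nu$ to $\tilde\nu$ is negligible in total variation if its cost $\int(\sqrt\nu-\sqrt{\tilde\nu})^2$ tends to zero. We make three such changes.

1. For hard splittings, replace $p_{ff}$ by $C_f/z$. The cost is $O(\bar\alpha t)=O(1/L)$.
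2. Where $\varphi\ge1/2$, drop $b$. The cost density is at most $b\le\frac{25}3a\varphi(1-\varphi)$.
3. Where $\varphi<1/2$, replace the gluon intensity by the quark intensity. By Eq. (2), the cost density is at most $\frac23a\varphi(1-\varphi)$.

The likelihood ratio now depends only on the total number of emissions in the first two regions. This number is Poisson with mean $C_fu$, where $|u-N(t)|\le2\int a\varphi(1-\varphi)\to0$. Hence $\Omega_t\to\Pi_{m+\kappa s}$. ∎

When $\bar\alpha L^2\gg\ln L$, the first term of Eq. (11) is negligible and

$$\frac{O^{\rm prim}_{AA}}{O^{\rm prim}_{pp}}\to\frac{K_m}{\kappa K_0}.$$

If the background hides all prongs below $\omega_*$, then $m=0$ and $\kappa=\lim\ell/L$. At every fixed $\lambda,\mu$ the error grows by the same factor,

$$\frac{O^{\rm prim}_{AA}}{O^{\rm prim}_{pp}}\simeq\frac{\ln(p_TR/2k_0)}{\ln(p_T/2\omega_*)} .$$

Clean medium-induced radiation acts in the opposite direction, since $K_m$ decreases with $m$. Related asymptotics for filtering a slowly switching Markov chain contain an extra logarithm [13]. It is absent here because the splittings at which the flavor can change are themselves visible.

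The two theorems separate the two representations of a jet. Every primary-plane classifier obeys $(1-\epsilon_q)+\epsilon_g\ge O^{\rm prim}(1,1)$, so its ROC area is at least $\frac12O^{\rm prim}(1,1)^2$. For $\ln L\ll\bar\alpha L^2\le L$,

$$A^{\rm prim}\ge(1-o(1))\,\frac{K_m(1,1)^2}{2\kappa^2L^2},\qquad A=e^{-2H(1+o(1))},$$

with $2H\simeq\bar\alpha L^2/6$ in vacuum. The exponential performance predicted by eikonal counting [4] thus survives flavor changes, but no observable of the primary plane attains it. An early flavor change can be recognized only by identifying the softer branch as a quark. This supports the use of subjet substructure, such as the subjet masses of Refs. [1,2].

## 5. Conclusions

We have determined the optimal quark gluon discrimination for a flavor-changing shower in a soft medium, within explicit factors that do not depend on the soft radiation pattern. The performance is set by the number of emissions that follow the color charge, each weighted by its purity. Hiding such emissions increases the optimal ROC area exponentially, while adding clean ones reduces it. In the primary Lund plane the error falls only as $1/L$, and the medium rescales its coefficient.

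These are statements about the model of Section 2. It fixes the initial $p_T$ and the medium profile, so selection bias and geometry fluctuations are not included. It also omits recoil, clustering logarithms, medium-induced flavor conversion and hadronization. At LHC energies $\bar\alpha L$ is not small. The lower bound of Theorem 1 remains informative there, but the upper bound is loose, and Theorem 2 is only asymptotic. A recent network study indeed finds only a modest gain from the complete tree for quark and gluon jets [14]. We have made no numerical comparison with JEWEL. Extracting $a$ and $b$ from quark and gluon Lund densities would allow generators and trained classifiers to be compared with Eq. (4).

## References

[1] Y.-T. Chien, arXiv:1808.04708.

[2] Y.-T. Chien, R. Kunnawalkam Elayavalli, arXiv:1803.03589.

[3] Y.-L. Du, D. Pablos, K. Tywoniuk, arXiv:2112.00681.

[4] C. Frye, A. J. Larkoski, J. Thaler, K. Zhou, JHEP 09 (2017) 083, arXiv:1704.06266.

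[5] S. Bright-Thonney, I. Moult, B. Nachman, S. Prestel, arXiv:2207.12411.

[6] A. J. Larkoski, E. M. Metodiev, arXiv:1906.01639.

[7] F. Dreyer, G. Soyez, A. Takacs, JHEP 08 (2022) 177, arXiv:2112.09140.

[8] P. Caucal, E. Iancu, A. H. Mueller, G. Soyez, Phys. Rev. Lett. 120 (2018) 232001.

[9] S. Caletti, A. J. Larkoski, S. Marzani, D. Reichelt, arXiv:2205.01117.

[10] H. H. Barrett, C. K. Abbey, E. Clarkson, J. Opt. Soc. Am. A 15 (1998) 1520.

[11] J.-B. Baillon, R. Cominetti, J. Vaisman, arXiv:0806.2350, Theorem 1 and Remark 1.

[12] R. G. Gallager, *Low-Density Parity-Check Codes*, MIT Press (1963).

[13] R. Khasminskii, O. Zeitouni, Stochastic Process. Appl. 63 (1996) 1.

[14] S. Rai, S. Ganguly, arXiv:2610.37137.
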